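\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\osc}{osc}

\title[Temperature-driven singularity formation]{On Temperature-Driven Singularity Formation for the Incompressible Hydrostatic Boussinesq System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inviscid primitive equations are known to form singularities from specially chosen velocities, and these singularities survive small variations of the temperature. This paper shows that the temperature by itself forces blowup. For two-dimensional flows between two side walls or symmetry axes, we prove that if the temperature ranges on the two sides are disjoint, then no $C^1$ solution is global, whatever the initial velocity. The result allows strictly stable stratification and vertical diffusivity, and it extends to rotating flows with a sharp threshold. The proof rests on a Hamilton--Jacobi equation on the horizontal walls whose source is controlled by the energy. This also gives a blowup criterion that needs no symmetry and is stable in weak norms. Finally, for periodic flows without rotation or diffusion, we show that the Miles--Howard condition cannot persist unless both walls are isothermal, however strong the stratification is.
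\end{abstract}
\maketitle

\section{Introduction}

The primitive equations describe oceanic and atmospheric flows whose depth is much smaller than their width. They replace the vertical momentum equation by the hydrostatic balance, a step that was justified for viscous fluids in \cite{AG,LT}. In the viscous case, weak solutions were constructed by Lions, Temam and Wang \cite{LTW}, and global strong solutions by Cao and Titi \cite{CT}.

The inviscid system behaves very differently. It is ill-posed in Sobolev spaces near certain shear flows \cite{Renardy,HKN}. Local solutions are available for analytic data \cite{KTVZ} and, in the two-dimensional isothermal case, for convex velocity profiles \cite{Brenier,MW}.

The role of the temperature is less clear. A stratified shear flow has no growing modes if its Richardson number is everywhere at least $\frac14$. This is the Miles--Howard criterion \cite{Miles,Howard}. Bianchini, Coti Zelati and Ertzbischoff \cite{BCE} proved ill-posedness near certain stably stratified flows that violate it. With this criterion in mind, Ibrahim, Lin, Qian and Titi \cite{ILQT} asked whether singularities persist once the temperature is allowed to vary. We study this question for large and for stratified temperatures.

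We consider solutions of the three-dimensional equations that do not depend on the second horizontal variable:
\begin{subequations}\label{PE}
\begin{align}
&u_t+uu_X+wu_Z+p_X-\Omega v=0,\label{eq:u}\\
&v_t+uv_X+wv_Z+\Omega u=0,\label{eq:v}\\
&p_Z+\theta=0,\label{eq:p}\\
&\theta_t+u\theta_X+w\theta_Z-\sigma\theta_{ZZ}=0,\label{eq:theta}\\
&u_X+w_Z=0.\label{eq:div}
\end{align}
\end{subequations}
Here $\Omega\in\R$ is the rotation rate and $\sigma\geq0$ is the vertical diffusivity. We keep the sign convention of \cite{ILQT}. Thus fluid with larger $\theta$ is heavier, stable stratification means $\theta_Z<0$, and the Richardson number of the planar flow is $-\theta_Z/u_Z^2$. The domain is $\D=\M\times[0,1]$, in one of two settings:
\begin{equation}\label{geometry}
\begin{aligned}
&\text{the \emph{channel}:}&& \M=\R/2L\mathbb Z;\\
&\text{the \emph{basin}:}&& \M=[0,L],\quad u|_{X=0}=u|_{X=L}=0.
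\end{aligned}
\end{equation}
In the channel, the symmetry class in which $(u,v)$ are odd and $(w,p,\theta)$ are even in $X$ is compatible with \eqref{PE}. Every solution in this class restricts to a solution in the basin. On the walls $Z=0,1$ we impose
\begin{equation}\label{bc}
w=0,\qquad\text{and, if }\sigma>0,\quad\text{either }\theta_Z=0\text{ on both walls or }\theta=0\text{ on both walls.}
\end{equation}
A \emph{classical solution on $[0,T]$} is a solution of \eqref{PE}--\eqref{bc} with $u,v,\theta,p\in C^1([0,T]\times\D)$ and $\sigma\theta_{ZZ}$ continuous. We say that initial data \emph{blow up} if there is a finite time beyond which they have no classical solution.

The first blowup results are due to Cao, Ibrahim, Nakanishi and Titi \cite{CINT} and to Wong \cite{Wong}, and rotation was included in \cite{ILT}. Collot, Ibrahim and Lin \cite{CIL} found stable blowup profiles on a symmetry axis. Collot, Ibrahim and Qian \cite{CIQ} recently refined this description and extended it to a shrinking neighborhood of the axis. In \cite{ILQT}, the smooth profile was shown to be stable under small perturbations of the temperature, for $\sigma\in\{0,1\}$.

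All these works restrict the equations to a vertical line on which $u$ and $\theta$ are constant, and the singularity is produced by the choice of the initial velocity. This reduction does not apply to stratified data. Indeed, the equation for $\theta_{XX}$ on the axis contains the term $w_{XX}\theta_Z$, and the resulting hierarchy does not close.

Our main theorem uses no such reduction. We write $\osc f=\max f-\min f$, and we denote the absolute momentum by $m=v+\Omega X$. For data in the basin, set
\begin{equation}\label{def:delta}
\begin{split}
\delta&=\min_{Z}\theta_0(0,Z)-\max_{Z}\theta_0(L,Z),\\
W&=L\Big(\max_X\Omega m_0(X,1)-\min_X\Omega m_0(X,0)\Big),\\
Q_0&=L^{-1}\|(u_0,v_0)\|_{L^2(\D)}^2+3\osc\theta_0+|\Omega|L\osc m_0 .
\end{split}
\end{equation}
The number $\delta$ is the temperature contrast between the two sides, and $W$ bounds the contrast that a thermal wind can balance. Note that $W=0$ when $\Omega=0$.

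\begin{theorem}[Blowup from a Temperature Contrast]\label{thm:contrast}
Let $\Omega\in\R$ and $\sigma\geq0$, and assume that $\delta>W$. If a classical solution in the basin exists on $[0,T]$, then
\begin{equation}\label{lifespan}
T\leq \frac{20L\sqrt{Q_0}}{\delta-W}+\frac{800\,\sigma L^2\osc\theta_0}{(\delta-W)^2}.
\end{equation}
\end{theorem}

The two sides can be exchanged by reflection. Hence, without rotation, \emph{every} initial velocity blows up as soon as the ranges of $\theta_0$ on the two sides are disjoint. The velocity enters \eqref{lifespan} only through its energy.

For $\sigma=0$, real-analytic data in the channel with $\partial_X\int_0^1u_0\,dZ=0$ have a unique local real-analytic solution \cite{KTVZ}. This gives explicit examples.

\begin{corollary}\label{cor:example}
Let $L=\pi$, $\sigma=0$ and $N^2+\pi^2\Omega^2<2$. Let $u_0$ be any real-analytic function in the channel that is odd in $X$ and satisfies $\int_0^1u_0\,dZ=0$. Then the analytic solution with data $u_0$, $v_0=0$ and
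\[
\theta_0=\cos X-N^2Z
\]
has a finite lifespan, and it has no global continuation as a symmetric classical solution. If $\Omega=0$, the same holds with $\varepsilon\theta_0$ in place of $\theta_0$, for every $\varepsilon>0$.
\end{corollary}

\begin{remark}
The choice $u_0=0$, $N\neq0$ is a strictly stably stratified fluid at rest, with infinite Richardson number. If also $\Omega=0$, then by scaling the lifespan for $\varepsilon\theta_0$ is proportional to $\varepsilon^{-1/2}$, as is the bound \eqref{lifespan}.

For $\Omega=0$ one may also take $u_0=\sin X\cos\pi Z$, which is a steady solution when $\theta\equiv0$. Thus an arbitrarily small analytic change of the temperature turns a global solution into one that blows up. This is in contrast with the regime of \cite{ILQT}, where the temperature does not alter the outcome.
\end{remark}

\begin{remark}\label{rem:sharp}
The threshold $\delta>W$ is sharp. For $\Omega=0$, the steady flow above has $\delta=W=0$. For $\Omega\neq0$ and any smooth functions $m^0(X)$, $m^1(X)$, the fields
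\[
u=w=0,\qquad m=(1-Z)m^0+Zm^1,\qquad \theta=\theta(X),\quad \theta'=-\Omega(m^1-m^0),
\]
form a steady solution in the basin, with $p=\Omega\int_0^Xv(X',0)\,dX'-Z\theta$. It satisfies $\theta_Z=0$ and has $\delta=\Omega\int_0^L(m^1-m^0)\,dX$. If $m^0$ and $m^1$ are constant, then $\delta=W$.
\end{remark}

The estimate behind Theorem \ref{thm:contrast} also gives a criterion with no symmetry and no condition on any vertical line. When $\Omega=0$ the component $v$ is passive, and in the next two theorems we take $v\equiv0$.

\begin{theorem}[Blowup without Symmetry]\label{thm:jets}
Let $\Omega=0$ and $\sigma\geq0$, and consider the channel. For $j\in\{0,1\}$, $X_0\in\R$ and $0<\ell\leq L$, set
\[
\kappa=\frac1\ell\left(\int_{X_0-\ell}^{X_0}u_0(X,j)\,dX-\int_{X_0}^{X_0+\ell}u_0(X,j)\,dX\right).
\]
If $\kappa>0$ and
\begin{equation}\label{jet}
\kappa^2\ell>36\left(\|u_0\|_{L^2(\D)}^2+5L\Big(1+\frac{3\sigma\ell}{\kappa}\Big)\osc\theta_0\right),
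\end{equation}
then there is no classical solution on $[0,3\ell/\kappa]$.
\end{theorem}

\begin{remark}
For $L=\pi$, the profile $\lambda^{-1}e^{-Z/\nu}$ of \cite{CIL,ILQT} is carried, after removing its mean, by
\[
u_0=-\lambda^{-1}\sin X\,\big(e^{-Z/\nu}-\nu(1-e^{-1/\nu})\big),\qquad 0<\lambda\leq1,\quad 0<\nu\ll1 .
\]
With $j=X_0=0$ and $\ell=\pi$ we have $\kappa=4(1+O(\nu))/(\pi\lambda)$, while $\|u_0\|_{L^2}^2\leq\pi\nu/(2\lambda^2)$. Hence there is an absolute constant $c_0>0$ such that, for $\nu\leq c_0$ and $\sigma\leq1$, the blowup survives every perturbation of $u_0$ of size $c_0\lambda^{-1}$ in $L^2(\D)$ and in $L^1(\{Z=0\})$, together with every temperature satisfying $\osc\theta_0\leq c_0\lambda^{-2}$. The perturbations need not be symmetric, and their derivatives need not be small.
\end{remark}

Theorem \ref{thm:contrast} requires the horizontal contrast to exceed the vertical one. Our last result covers arbitrarily strong stratification.

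\begin{theorem}[Breakdown of the Miles--Howard Condition]\label{thm:MH}
Let $\Omega=\sigma=0$. Consider a classical solution in the channel on $[0,T]$ with $u\in C^2$ and $\theta_Z<0$, and assume that $\theta_0(\cdot,0)$ is not constant. Let $\theta^*=\max\theta_0$, let $V(r)$ be the area of $\{\theta_0>r\}$, and fix $c$ such that
\begin{equation}\label{choice:c}
\max\Big\{\min_X\theta_0(X,0),\ \max_X\theta_0(X,1)\Big\}<c<\theta^* .
\end{equation}
If, for some $R>0$, one has $-\theta_Z\geq Ru_Z^2$ in $\{\theta>c\}$ for all $t\in[0,T]$, then
\begin{equation}\label{MHtime}
T\leq\frac{4(2+R^{-2})}{\sqrt R}\cdot\frac{\big(2LV(c)\big)^{3/2}(\theta^*-c)^{1/2}}{\int_c^{\theta^*}V(r)^2\,dr}.
\end{equation}
\end{theorem}

\begin{remark}
A level $c$ as in \eqref{choice:c} always exists, and \eqref{MHtime} does not involve the velocity. The top wall is covered by the symmetry $(Z,w,\theta)\mapsto(1-Z,-w,-\theta)$. Taking $R=\frac14$, we see that for an open and dense set of strictly stratified data, the solution loses its regularity or leaves the Miles--Howard regime in finite time. For $L=\pi$ and $\theta_0=\varepsilon\cos X-N^2Z$ with $N>0$ and $0<\varepsilon<N^2$, the choice $c=0$ gives $T\leq CN/\varepsilon$ with an absolute constant $C$. The hypothesis on the wall cannot be dropped, because stratified shear flows are steady.
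\end{remark}

These results bound the lifespan. Unlike \cite{CIL,CIQ,ILQT}, they do not give the location, rate or profile of the first singularity. Also, Theorem \ref{thm:MH} does not decide which of its two alternatives occurs.

The strategy is to restrict the equations to the horizontal walls. The primitive $\varphi$ of the wall velocity solves
\[
\varphi_t+\tfrac12\varphi_X^2=\int_0^1u^2\,dZ+\text{bounded terms}.
\]
The right-hand side is bounded from below, and the energy bounds it in $L^\infty_tL^1_X$. As long as $\varphi$ is $C^1$, the wall particles minimize the associated action. Comparing them with a family of competing paths bounds the second differences of $\varphi$ in terms of the energy. On the other hand, a temperature contrast makes the circulation around the basin grow linearly, and this circulation is a combination of such second differences.

The ingredients of this argument have precedents. The linear growth of the circulation was used by Kiselev, Park and Yao \cite{KPY} for the non-hydrostatic Boussinesq equations. Under essentially the hypothesis of Theorem \ref{thm:contrast} with $\Omega=\sigma=0$, they proved algebraic growth of the vorticity and of the density gradient. The averaging over paths follows Cardaliaguet and Silvestre \cite{CS}, who used it for H\"older estimates. The principle that solvability of a Hamilton--Jacobi equation in both time directions constrains the data is classical; see \cite{BCJS}. The new observation is that the hydrostatic pressure brings the wall dynamics into this framework, which turns growth into blowup. For the physical idea that a failed geostrophic adjustment creates fronts, see Ou \cite{Ou}.

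Theorem \ref{thm:MH} comes from a monotone functional that compares the actions on different isotherms. Its closest analogue is the work of Ca\~nulef-Aguilar \cite{CA}, who used different functionals to prove that certain isothermal flows either become singular or lose their convexity.

In Section \ref{sec:red} we collect the a-priori bounds and derive the equation on the walls. Section \ref{sec:HJ} contains the key estimate. Theorems \ref{thm:contrast}, \ref{thm:jets} and \ref{thm:MH} are proved in Sections \ref{sec:contrast}, \ref{sec:jets} and \ref{sec:MH}, respectively.

\section{Derivation and Reduction to the Walls}\label{sec:red}

Throughout this section we fix a classical solution on $[0,T]$. For a function $f$ on $\D$ and $j\in\{0,1\}$, we write $f^j=f|_{Z=j}$ and $\bar f=\int_0^1f\,dZ$.

\subsection{A-priori Estimates}

\begin{lemma}[Maximum Principles]\label{lem:max}
One has $\min\theta_0\leq\theta\leq\max\theta_0$ in $\D$. In the basin, the same statement holds separately on each of the sides $X=0$ and $X=L$. In the basin one also has $\min m_0\leq m\leq\max m_0$, both in $\D$ and separately on each wall.
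\end{lemma}

\begin{proof}
Let $P$ be $\M$ or, in the basin, one of the sets $\{0\}$ and $\{L\}$. Fix $C>\|w\|_{L^\infty}+2\sigma$ and $\epsilon>0$. The function $f=\theta-\epsilon\big(Ct+(Z-\frac12)^2\big)$ satisfies
\begin{equation}\label{strict}
f_t+uf_X+wf_Z-\sigma f_{ZZ}=-\epsilon\big(C+(2Z-1)w-2\sigma\big)<0 .
\end{equation}
Suppose that its maximum over $[0,T]\times P\times[0,1]$ is attained at a point with $t>0$. At this point $f_t\geq0$. Moreover $uf_X=0$, because either $f_X=0$ or $u=0$.

If $0<Z<1$, then $f_Z=0$ and $\sigma f_{ZZ}\leq0$, which contradicts \eqref{strict}. If the point is on a wall and $\sigma=0$, then $w=0$ gives the same contradiction. Under the Neumann condition the inward derivative of $f$ on the walls equals $\epsilon$, so the maximum is not attained there. Under the Dirichlet condition, $f\leq0\leq\max_{P\times[0,1]}\theta_0$ on the walls.

In all cases $f\leq\max_{P\times[0,1]}\theta_0$. We let $\epsilon\to0$, and then repeat the argument for $-\theta$.

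By \eqref{eq:v}, $m_t+um_X+wm_Z=0$. The bounds on $m$ follow in the same way, by considering $\pm m-\epsilon t$ on $[0,T]\times\D$ or on a single wall.
\end{proof}

\begin{lemma}[Energy Bound]\label{lem:energy}
For $t\in[0,T]$,
\begin{equation}\label{energy}
\|(u,v)(t)\|_{L^2(\D)}^2\leq\|(u_0,v_0)\|_{L^2(\D)}^2+2|\M|(1+\sigma t)\osc\theta_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $e=\frac12(u^2+v^2)$. The Coriolis terms cancel, and integration by parts with \eqref{eq:div} and \eqref{eq:p} gives
\[
\frac d{dt}\int_\D e=-\int_\D up_X=\int_\D wp_Z=-\int_\D w\theta .
\]
If $\sigma=0$ or the Neumann condition holds, then
\[
\frac d{dt}\int_\D Z\theta=\int_\D w\theta+\sigma\int_\M(\theta^0-\theta^1)\,dX .
\]
We add the two identities and integrate in time. By Lemma \ref{lem:max},
\[
\int_\D e(t)\leq\int_\D e(0)+|\M|\big(\tfrac12+\sigma t\big)\osc\theta_0,
\]
which implies \eqref{energy}.

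Under the Dirichlet condition, let $G\in C^2(\R)$ be convex and vanish on $(-\infty,0]$. Then $G(\pm\theta)$ are subsolutions of \eqref{eq:theta} which vanish on the walls together with their $Z$-derivatives. Hence
\[
\frac d{dt}\int_\D\big(ZG(\theta)+(1-Z)G(-\theta)\big)\leq\int_\D w\big(G(\theta)-G(-\theta)\big).
\]
We integrate in time and let $G(s)$ converge uniformly to $s_+=\max(s,0)$. It follows that the quantity $\int_\D\big(e+Z\theta_++(1-Z)(-\theta)_+\big)$ is nonincreasing. Since $|\theta_0|\leq\osc\theta_0$ in this case, \eqref{energy} follows again.
\end{proof}

\subsection{The Equation on the Walls}

Set
\begin{equation}\label{def:KB}
K(t,X)=\int_0^1u^2\,dZ,\qquad B=\tfrac12\osc\theta_0+|\Omega|L\osc m_0 .
\end{equation}
In the basin we extend $u^j$ as an odd function and $K$ as an even function of $X$, both with period $2L$. Thus $u^j$ and $K$ are defined on $[0,T]\times\R$ in both settings.

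\begin{lemma}\label{lem:wall}
Consider either the basin, or the channel with $\Omega=0$. For $j\in\{0,1\}$ there is $\varphi\in C^1([0,T]\times\R)$ such that $\varphi_X=u^j$ and
\begin{equation}\label{HJ}
0\leq\varphi_t+\tfrac12\varphi_X^2\leq K+B .
\end{equation}
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1}. \emph{The pressure}. By \eqref{eq:div} and \eqref{bc}, $\bar u$ depends only on $t$, and $\int_0^1(uu_X+wu_Z)\,dZ=K_X$. Integrating \eqref{eq:u} in $Z$ therefore gives
\[
\bar u_t+(K+\bar p)_X=\Omega\bar v .
\]
In the basin $\bar u=0$. In the channel with $\Omega=0$, averaging in $X$ gives $\bar u_t=0$. In both cases $\bar p_X=\Omega\bar v-K_X$. Next, \eqref{eq:p} gives
\[
p^j=\bar p-\int_0^1(Z+j-1)\,\theta\,dZ .
\]
Since $w=0$ on the walls, the trace of \eqref{eq:u} becomes
\begin{equation}\label{burgers}
u^j_t+u^ju^j_X=(K+b)_X,\qquad b=\int_0^1(Z+j-1)\,\theta\,dZ+\Omega\int_0^X(v^j-\bar v)\,dX' .
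\end{equation}
We have $\int_0^1|Z+j-1|\,dZ=\frac12$ and $v^j-\bar v=m^j-\bar m$. Lemma \ref{lem:max} then shows that $\osc b(t,\cdot)\leq B$ for each $t$.

\smallskip
\noindent\textbf{Step 2}. \emph{The potential}. Let $\varphi=\int_0^Xu^j\,dX'+g(t)$. By \eqref{burgers}, the quantity $\varphi_t+\frac12\varphi_X^2-K-b$ is a continuous function of $t$ alone. We may therefore choose $g\in C^1$ so that
\[
\varphi_t+\tfrac12\varphi_X^2=K+b-\min_Xb(t,X),
\]
and this gives \eqref{HJ}. In the basin, $\varphi_X$ vanishes at $X=0$ and $X=L$. Hence the even $2L$-periodic extension of $\varphi$ is $C^1$, and it satisfies \eqref{HJ} on the whole line.
\end{proof}

\section{The Hamilton--Jacobi Estimate---Control of the Wall Velocity}\label{sec:HJ}

The next lemma limits how strongly the initial velocity $\varphi_X$ can converge if the solution is to remain $C^1$. It uses no derivative of the source and no pointwise upper bound on it.

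\begin{lemma}\label{lem:HJ}
Let $\tau,\rho>0$ and $\mathcal E,B\geq0$. Let $\varphi\in C^1([0,\tau]\times\R)$ have bounded $\varphi_X$, and set $F=\varphi_t+\frac12\varphi_X^2$. Assume that $F\geq0$ and that
\begin{equation}\label{Fbound}
\int_IF(t,X)\,dX\leq\mathcal E+B|I|
\end{equation}
for all $t\in[0,\tau]$ and all intervals $I$ with $|I|\leq\rho$. Then, for all $X_0\in\R$ and $\ell>0$,
\begin{equation}\label{second}
2\varphi(0,X_0)-\varphi(0,X_0+\ell)-\varphi(0,X_0-\ell)\leq\frac{\ell^2}{\tau}+\frac{\rho^2}{2\tau}+\frac{6\tau\mathcal E}{\rho}+2\tau B .
\end{equation}
\end{lemma}

\begin{proof}
Along any absolutely continuous path $\xi$ we have, for almost every $t$,
\begin{equation}\label{action}
\frac d{dt}\varphi(t,\xi(t))=F+\tfrac12\dot\xi^2-\tfrac12(\dot\xi-\varphi_X)^2 .
\end{equation}

\noindent\textbf{Step 1}. \emph{Lower bound along a particle}. Since $\varphi_X$ is continuous and bounded, there is a solution of $\dot\xi=\varphi_X(t,\xi)$ on $[0,\tau]$ with $\xi(0)=X_0$. Let $y=\xi(\tau)$. By \eqref{action}, $F\geq0$ and the Cauchy--Schwarz inequality,
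\begin{equation}\label{lower}
\varphi(\tau,y)\geq\varphi(0,X_0)+\frac{(y-X_0)^2}{2\tau}.
\end{equation}

\noindent\textbf{Step 2}. \emph{Upper bound along a family of paths}. Let $\beta(a)=\big(2\min(a,1-a)\big)^{2/3}$ for $a\in[0,1]$. Then
\[
0\leq\beta\leq1,\qquad\beta(0)=\beta(1)=0,\qquad\int_0^1(\beta')^2\,da=\frac{16}3,\qquad\int_0^1\frac{da}{\beta}=3 .
\]
For $x\in\R$ and $s\in[-\frac12,\frac12]$, the path
\[
\xi_s(t)=x+\frac t\tau(y-x)+s\rho\,\beta\Big(\frac t\tau\Big)
\]
joins $x$ to $y$. Since $\int_0^1\beta'\,da=0$, \eqref{action} yields
\begin{equation}\label{family}
\varphi(\tau,y)-\varphi(0,x)\leq\frac{(y-x)^2}{2\tau}+\frac{8s^2\rho^2}{3\tau}+\int_0^\tau F(t,\xi_s(t))\,dt .
\end{equation}
For fixed $t\in(0,\tau)$, the map $s\mapsto\xi_s(t)$ is an affine bijection onto an interval of length $\rho\beta(t/\tau)\leq\rho$. Thus \eqref{Fbound} gives
\[
\int_{-1/2}^{1/2}F(t,\xi_s(t))\,ds\leq\frac{\mathcal E}{\rho\beta(t/\tau)}+B .
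\]
Integrating \eqref{family} in $s$, we obtain
\begin{equation}\label{upper}
\varphi(\tau,y)\leq\varphi(0,x)+\frac{(y-x)^2}{2\tau}+\frac{2\rho^2}{9\tau}+\frac{3\tau\mathcal E}{\rho}+\tau B .
\end{equation}

\noindent\textbf{Step 3}. \emph{Elimination of the endpoint}. We add the inequalities \eqref{upper} for $x=X_0+\ell$ and $x=X_0-\ell$, and compare the sum with twice \eqref{lower}. The point $y$ disappears, because
\[
(y-X_0-\ell)^2+(y-X_0+\ell)^2-2(y-X_0)^2=2\ell^2 .
\]
Since $\frac49<\frac12$, this proves \eqref{second}.
\end{proof}

\begin{proposition}[Wall Estimate]\label{prop:wall}
Consider a classical solution on $[0,T]$, either in the basin or in the channel with $\Omega=0$. Let $B$ be given by \eqref{def:KB}, and let $\mathcal E=\sup_{t\in[0,T]}\int_0^{2L}K\,dX$. Then, for $j\in\{0,1\}$, $0\leq t<t+\tau\leq T$, $X_0\in\R$, $\ell>0$ and $0<\rho\leq2L$,
\begin{equation}\label{wallest}
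\int_{X_0-\ell}^{X_0}u^j(t,X)\,dX-\int_{X_0}^{X_0+\ell}u^j(t,X)\,dX\leq\frac{\ell^2}{\tau}+\frac{\rho^2}{2\tau}+\frac{6\tau\mathcal E}{\rho}+2\tau B .
\end{equation}
\end{proposition}

\begin{proof}
The function $K$ is nonnegative and $2L$-periodic, so \eqref{HJ} implies \eqref{Fbound}. Apply Lemma \ref{lem:HJ} to $\varphi(t+\cdot,\cdot)$, with $\varphi$ from Lemma \ref{lem:wall}.
\end{proof}

\section{Blowup Argument for the case of a Temperature Contrast}\label{sec:contrast}

In this section we fix a classical solution in the basin on $[0,T]$, and we write $\gamma=\delta-W>0$.

\subsection{Growth of the Circulation}

Following \cite{KPY}, we consider the circulation
\[
\Gamma(t)=\int_0^L(u^0-u^1)\,dX=-\int_\D u_Z .
\]

\begin{lemma}\label{lem:circ}
One has $\Gamma'(t)\geq\gamma$ on $[0,T]$.
\end{lemma}

\begin{proof}
On the walls, $u^j_t+\big(\frac12(u^j)^2+p^j\big)_X=\Omega v^j$, and $u^j$ vanishes at $X=0$ and $X=L$. Moreover $p^0-p^1=\bar\theta$ and $v^1-v^0=m^1-m^0$. Therefore
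\[
\Gamma'(t)=\bar\theta(t,0)-\bar\theta(t,L)-\Omega\int_0^L(m^1-m^0)\,dX .
\]
Lemma \ref{lem:max} on the two sides gives $\bar\theta(t,0)-\bar\theta(t,L)\geq\delta$. The same lemma on the two walls gives $\Omega\int_0^L(m^1-m^0)\,dX\leq W$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:contrast}]
Let $Q=Q_0+2\sigma T\osc\theta_0$. By \eqref{def:delta},
\begin{equation}\label{gammaQ}
0<\gamma\leq\osc\theta_0+|\Omega|L\osc m_0\leq Q .
\end{equation}
Since $K$ was extended evenly, $\mathcal E=2\sup_t\|u(t)\|_{L^2(\D)}^2$. Lemma \ref{lem:energy} and \eqref{def:KB} give
\[
\frac{6\mathcal E}{L}+2B\leq\frac{12}{L}\|(u_0,v_0)\|_{L^2(\D)}^2+(25+24\sigma T)\osc\theta_0+2|\Omega|L\osc m_0\leq12Q .
\]
Set $\tau=L/(2\sqrt Q)$, and suppose first that $T>\tau$. We apply Proposition \ref{prop:wall} with $\ell=\rho=L$. As $u^j$ is odd and $2L$-periodic, the left-hand side of \eqref{wallest} equals $-2\int_0^Lu^j\,dX$ for $X_0=0$, and $2\int_0^Lu^j\,dX$ for $X_0=L$. Hence
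\[
2\left|\int_0^Lu^j(t,X)\,dX\right|\leq\frac{3L^2}{2\tau}+12\tau Q=9L\sqrt Q,\qquad 0\leq t\leq T-\tau,\quad j\in\{0,1\}.
\]
It follows that $|\Gamma|\leq9L\sqrt Q$ on $[0,T-\tau]$. By Lemma \ref{lem:circ},
\[
\gamma(T-\tau)\leq18L\sqrt Q .
\]
This inequality is trivial if $T\leq\tau$. Since \eqref{gammaQ} gives $\tau\leq L\sqrt Q/(2\gamma)$, in both cases we have $T\leq a\sqrt Q$ with $a=20L/\gamma$. In other words,
\[
T^2\leq a^2Q_0+(2a^2\sigma\osc\theta_0)\,T .
\]
Therefore $T\leq a\sqrt{Q_0}+2a^2\sigma\osc\theta_0$, which is \eqref{lifespan}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:example}]
By uniqueness, the analytic solution inherits the symmetry of the data. Any symmetric classical solution restricts to the basin $[0,\pi]\times[0,1]$. There $\delta=2-N^2$, and $m_0=\Omega X$ gives $W=\pi^2\Omega^2$. For $\Omega=0$ and temperature $\varepsilon\theta_0$, we have $\delta=\varepsilon(2-N^2)$ and $W=0$. Theorem \ref{thm:contrast} applies in both cases.
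\end{proof}

\section{Blowup Argument for the case without Symmetry}\label{sec:jets}

\begin{proof}[Proof of Theorem \ref{thm:jets}]
Suppose that a classical solution exists on $[0,\tau]$, where $\tau=3\ell/\kappa$. By Lemma \ref{lem:energy},
\[
\mathcal E\leq\|u_0\|_{L^2(\D)}^2+4L(1+\sigma\tau)\osc\theta_0 ,
\]
and $B=\frac12\osc\theta_0$. Proposition \ref{prop:wall} with $t=0$ and $\rho=\ell$ gives
\[
\kappa\ell\leq\frac{\kappa\ell}{2}+\frac{18\mathcal E}{\kappa}+\frac{3\ell\osc\theta_0}{\kappa}.
\]
Thus $\kappa^2\ell\leq36\big(\mathcal E+\frac\ell6\osc\theta_0\big)$. Since $\ell\leq L$, this contradicts \eqref{jet}.
\end{proof}

\begin{remark}
The same estimate recovers the blowup time of the Burgers equation as an asymptotic upper bound. Consider a sequence of classical solutions on $[0,T]$ whose data have a common trace $f=u_0(\cdot,0)$ and satisfy $\|u_0\|_{L^2}+\osc\theta_0\to0$. We pass to the limit in \eqref{wallest} and let $\rho\to0$. Dividing by $\ell^2$ and letting $\ell\to0$, we find $T\max(-f')\leq1$.
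\end{remark}

\section{Monotonicity Argument for the case of Strong Stratification}\label{sec:MH}

In this section the hypotheses of Theorem \ref{thm:MH} are in force, and all functions are regarded as periodic functions of $X\in\R$. The field $(u,w)$ is $C^1$. Its flow preserves the area, the two walls and the value of $\theta$. We write $n=-\theta_Z$, which has a positive lower bound by compactness.

\subsection{Definitions}

By \eqref{choice:c}, we have $\theta<c$ on the top wall at all times. There is also a particle $X_*(t)$ on the bottom wall at which $\theta<c$. Since $\theta_Z<0$, we have $\theta<c$ on the whole vertical segment above this particle. Consequently the region
\[
\Lambda(t)=\{(X,Z):\ X_*(t)<X<X_*(t)+2L,\ \ \theta(t,X,Z)>c\}
\]
is transported by the flow.

For $r\in[c,\theta^*]$, let $\zeta^r(t,X)$ be the unique root of $\theta(t,X,\cdot)=r$ if $\theta(t,X,0)>r$, and let $\zeta^r(t,X)=0$ otherwise. This function is Lipschitz in $(t,X,r)$, and conservation of area gives
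\begin{equation}\label{volume}
\int_0^{2L}\zeta^r(t,X)\,dX=V(r).
\end{equation}
As in the usual isopycnal formulation (see for instance \cite{BD}), we introduce the velocity and the Montgomery potential of the isotherm:
\[
U^r=u(t,X,\zeta^r),\qquad M^r=p(t,X,\zeta^r)+r\zeta^r .
\]
For $r=\theta^*$ we have $\zeta^r\equiv0$, so these are the wall traces $u^0$ and $p^0$.

\begin{lemma}[Actions on the Isotherms]\label{lem:S}
For $r\in[c,\theta^*]$ there are functions $S^r\in C^1([0,T]\times\R)$ such that, for all $r,r'\in[c,\theta^*]$,
\begin{equation}\label{Sdiff}
(S^r-S^{r'})(t,X)=\int_{X_*(t)}^X(U^r-U^{r'})(t,X')\,dX' .
\end{equation}
Moreover, along any particle $(X(t),Z(t))$ of temperature $r$,
\begin{equation}\label{Sdot}
\frac d{dt}(S^r-S^{r'})(t,X(t))=\tfrac12(U^r-U^{r'})^2+M^{r'}-M^r .
\end{equation}
\end{lemma}

\begin{proof}
On the relatively open set $\{\theta(t,X,0)>r\}$, the function $\zeta^r$ is $C^1$, and \eqref{eq:theta} gives $\zeta^r_t+U^r\zeta^r_X=w(t,X,\zeta^r)$. By \eqref{eq:p}, $M^r_X=p_X(t,X,\zeta^r)$ there. Hence \eqref{eq:u} becomes
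\begin{equation}\label{iso}
U^r_t+\big(\tfrac12(U^r)^2+M^r\big)_X=0
\end{equation}
on this set. On its complement $(U^r,M^r)=(u^0,p^0)$, and the latter pair satisfies \eqref{iso} everywhere. Two Lipschitz functions have the same gradient almost everywhere on the set where they agree. So \eqref{iso} holds almost everywhere, and hence in the sense of distributions.

The continuous form $U^r\,dX-\big(\frac12(U^r)^2+M^r\big)dt$ is therefore closed on $[0,T]\times\R$. Let $S^r$ be its $C^1$ primitive with $S^r(0,X_*(0))=0$. On the curve $X=X_*(t)$ we have $\zeta^r=0$, so the form does not depend on $r$ there. Thus $S^r(t,X_*(t))$ does not depend on $r$, and \eqref{Sdiff} follows.

A particle of temperature $r$ satisfies $Z=\zeta^r$, so $\dot X=U^r$. Along it,
\[
\frac d{dt}S^{r'}(t,X(t))=U^rU^{r'}-\tfrac12(U^{r'})^2-M^{r'} .
\]
Subtracting this identity from its special case $r'=r$ gives \eqref{Sdot}.
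\end{proof}

\subsection{The Differential Inequality}

Let $A=1+R^{-2}$. The logarithmic mean of $1$ and $A$ is at least their geometric mean, so
\begin{equation}\label{Achoice}
\frac{\log A}{A-1}\leq A^{-1/2}\leq R .
\end{equation}
We write $S^\theta$ and $M^\theta$ for $S^r$ and $M^r$ evaluated at $r=\theta(t,X,Z)$, and we define
\[
\mathcal I(t)=\int_{\Lambda(t)}\Big(A\big(S^\theta-S^{\theta^*}\big)-\big(S^\theta-S^c\big)\Big)\,dX\,dZ .
\]
This functional compares each particle of $\Lambda(t)$ with the wall below it and with the isotherm $\{\theta=c\}$ above it.

\begin{lemma}\label{lem:mono}
For $t\in[0,T]$,
\[
\mathcal I'(t)\geq\frac1{4L}\int_c^{\theta^*}V(r)^2\,dr .
\]
\end{lemma}

\begin{proof}
We differentiate in Lagrangian coordinates and use \eqref{Sdot}. Dropping the nonnegative term $\frac A2(u-u^0)^2$, we get
\begin{equation}\label{Iprime}
\mathcal I'\geq\int_{\Lambda(t)}\Big(A(p^0-M^\theta)+(M^\theta-M^c)-\tfrac12(u-U^c)^2\Big)\,dX\,dZ .
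\end{equation}
We estimate the integrand column by column. Fix $(t,X)$ with $H=\zeta^c(t,X)>0$, and set
\[
q(Z)=Z+A(H-Z),\qquad 0\leq Z\leq H .
\]

\noindent\textbf{Step 1}. \emph{The potential terms}. The function $\mu(Z)=M^\theta=p+Z\theta$ satisfies $\mu'=-Zn$, $\mu(0)=p^0$ and $\mu(H)=M^c$. By Fubini's theorem,
\begin{equation}\label{pot}
\int_0^H\Big(A\big(\mu(0)-\mu(Z)\big)+\mu(Z)-\mu(H)\Big)\,dZ=\int_0^HqZn\,dZ .
\end{equation}

\noindent\textbf{Step 2}. \emph{The kinetic term}. We have $U^c-u=\int_Z^Hu_Z\,dZ'$. The Cauchy--Schwarz inequality and Fubini's theorem give
\begin{align*}
\int_0^H(u-U^c)^2\,dZ&\leq\left(\int_0^HqZu_Z^2\,dZ\right)\int_0^H\!\!\int_Z^H\frac{dZ'}{q(Z')Z'}\,dZ\\
&=\left(\int_0^HqZu_Z^2\,dZ\right)\int_0^H\frac{dZ'}{q(Z')}=\frac{\log A}{A-1}\int_0^HqZu_Z^2\,dZ .
\end{align*}
By \eqref{Achoice} and the hypothesis $Ru_Z^2\leq n$,
\begin{equation}\label{kin}
\int_0^H(u-U^c)^2\,dZ\leq\int_0^HqZn\,dZ .
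\end{equation}

\noindent\textbf{Step 3}. \emph{Summation over the columns}. By \eqref{pot}, \eqref{kin} and $q\geq Z$, the contribution of the column to \eqref{Iprime} is at least
\[
\frac12\int_0^HZ^2n\,dZ=\frac12\int_c^{\theta^*}(\zeta^r)^2\,dr ,
\]
where we substituted $r=\theta(t,X,Z)$. Both sides vanish when $H=0$. Finally, \eqref{volume} and the Cauchy--Schwarz inequality give $\int_0^{2L}(\zeta^r)^2\,dX\geq V(r)^2/(2L)$. Integrating over one period completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:MH}]
Let $d=\theta^*-c$. For $r,r'\in[c,\theta^*]$, the bound on the Richardson number gives
\[
|U^r-U^{r'}|\leq\int_0^{\zeta^c}|u_Z|\,dZ\leq\frac1{\sqrt R}\int_0^{\zeta^c}\sqrt n\,dZ\leq\Big(\frac{\zeta^c\,d}{R}\Big)^{1/2}.
\]
By \eqref{Sdiff}, \eqref{volume} and the Cauchy--Schwarz inequality, it follows that
\[
|S^r-S^{r'}|\leq\Big(\frac{2LV(c)\,d}{R}\Big)^{1/2}\qquad\text{for }X_*(t)\leq X\leq X_*(t)+2L .
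\]
Since $\Lambda(t)$ has area $V(c)$,
\[
|\mathcal I(t)|\leq(A+1)V(c)\Big(\frac{2LV(c)\,d}{R}\Big)^{1/2},\qquad0\leq t\leq T .
\]
Combining this with Lemma \ref{lem:mono}, we obtain
\[
\frac{T}{4L}\int_c^{\theta^*}V(r)^2\,dr\leq\mathcal I(T)-\mathcal I(0)\leq2(2+R^{-2})V(c)\Big(\frac{2LV(c)\,d}{R}\Big)^{1/2},
\]
which is \eqref{MHtime}.
\end{proof}

\end{document}
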